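\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Evt}{Evt}

\title{Iterated Minkowski sums, fronts and factor maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minkowski product, maximum cellular automaton, factor map, measure of asymmetry}

\begin{document}

\begin{abstract}
A finite generating set $A$ of a group $\Gamma$ defines a topological dynamical system $x\mapsto xA$ on the subsets of $\Gamma$. Epperlein and Meyerovitch showed that its conjugacy class remembers the growth and the amenability of $\Gamma$, and asked when one such system over a free abelian group factors onto another. We prove that for $d\ge2$ every such system over $\Z^d$ factors onto the system of \emph{every} infinite group with a finite symmetric generating set. Many other groups share this property. For instance, the systems of $\Z^2$ and of a non-abelian free group, with symmetric generators, are factors of each other. For non-symmetric generating sets there is a threshold: a system over $\Z^d$, $d\ge 2$, factors onto a system over $\Z^{d'}$ if its generating polytope has larger Minkowski asymmetry about the origin, and does not if it has smaller asymmetry.
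\end{abstract}

\maketitle

\section{Introduction}

This paper is about factor maps between the dynamical systems defined by Minkowski products. As in \cite{EM}, a \emph{finitely generated group} is a pair $(\Gamma,A)$, where $\Gamma$ is an infinite group and $A$ is a finite subset with $1\in A$ and $\Gamma=\bigcup_nA^n$. We give the set $\PP(\Gamma)$ of subsets of $\Gamma$ the product topology and consider the map
\[\varphi_A:\PP(\Gamma)\to\PP(\Gamma),\qquad \varphi_A(x)=xA.\]
If $(\Lambda,B)$ is a second finitely generated group, then $\varphi_A$ \emph{factors onto} $\varphi_B$ if there is a continuous surjection $\pi:\PP(\Gamma)\to\PP(\Lambda)$ with $\pi\circ\varphi_A=\varphi_B\circ\pi$. No compatibility with translations is required.

Epperlein and Meyerovitch \cite{EM} proved that the growth type and the amenability of $\Gamma$ are conjugacy invariants of $\varphi_A$. For $\Gamma=\Z^d$ the same holds for $d$ and for the volume of $\conv(A)$. They asked when $\varphi_{A_1}$ factors onto $\varphi_{A_2}$ for $A_i\subseteq\Z^{d_i}$ \cite[Question 12.1]{EM}. They found factor maps from $\varphi_{\{-n,\dots,n\}}$ onto $\varphi_{\{-1,0,1\}}$, and from the eventual image of $\varphi_{\{-1,0,1\}^2}$ onto that of $\varphi_{\{-1,0,1\}}$. Their only obstruction concerns $d_1=1<d_2$. We are not aware of later progress on the question.

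One might expect rank, growth and volume to be monotone under factor maps. They are not. The quantity that matters is the Minkowski asymmetry about the origin,
\[\lambda(A):=\min\{\lambda : -\conv(A)\subseteq\lambda\conv(A)\},\qquad A\subseteq\Z^d.\]
Call $A$ \emph{sharp} if $-\lambda(A)v\in\conv(A)$ for some vertex $v$ of $\conv(A)$. Symmetric sets are sharp. We prove the following:
\begin{itemize}
\item For $d\ge2$ and every generating set $A\subseteq\Z^d$, the map $\varphi_A$ factors onto $\varphi_B$ for every finitely generated group $(\Lambda,B)$ with $B=B^{-1}$, see Theorem \ref{thm:universal}.
\item The same holds for every symmetric generating set of a left-orderable group that maps onto $\Z^2$. Hence none of the invariants above is preserved even when two systems are factors of each other, see Corollary \ref{cor:weak}.
\item For $d_1\ge2$, the map $\varphi_{A_1}$ factors onto $\varphi_{A_2}$ if $\lambda(A_1)>\lambda(A_2)$, and it does not if $\lambda(A_1)<\lambda(A_2)$. If the asymmetries agree and one of the two sets is sharp, a factor map exists precisely when $A_1$ is sharp, see Theorem \ref{thm:threshold}.
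\item For $d\ge2$, the map $\varphi_A$ factors onto its own square if and only if $A$ is sharp, see Theorem \ref{thm:square}.
\end{itemize}
We also settle the one-dimensional instance singled out in \cite[Question 12.7]{EM}. Two cases of \cite[Question 12.1]{EM} remain open: general generating sets with $d_1=d_2=1$, and pairs of non-sharp sets of exactly equal asymmetry.

The maps $\varphi_A$ are cellular automata. Hochman \cite{Ho} asked whether some cellular automaton factors onto all others in the present sense, and Gwozdz \cite{Gw} showed that none does. The first result above gives universality within a natural class, across all groups at once.

The difficulty in building factor maps is that $\varphi_A$ forgets: the cofinite sets are dense, and each of them reaches $\Gamma$ in finite time. Our starting point is that half-spaces move by translation, a classical tool for growth models (see \cite{GG}). The outermost layer of a suitable half-space carries an infinite binary word without loss, and we read this word as the name of an orbit in the target. An arbitrary set may resemble such a \emph{front} for a limited time, and later resemble another front lying further ahead. The asymmetry of the source bounds from below how far ahead the second front must be. The asymmetry of the target determines whether this leaves enough room to erase the first orbit in time.

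Sections \ref{sec:delay}--\ref{sec:construction} concern general groups. In Section \ref{sec:delay} we introduce the \emph{delay}, which gives our obstructions in dimension at least two. Fronts are defined in Section \ref{sec:fronts}, and the factor maps are constructed in Sections \ref{sec:gates} and \ref{sec:construction}. We turn to $\Z^d$ in Section \ref{sec:Zd} and to $\Z$ in Section \ref{sec:Z}.

\section{Arrival times and delay}\label{sec:delay}

Throughout, $(\Gamma,A)$ and $(\Lambda,B)$ are finitely generated groups, $\varphi=\varphi_A$ and $\psi=\varphi_B$. Note that $x\subseteq\varphi(x)$, and that $\varphi^n(x)\to\Gamma$ if $x\ne\emptyset$. We write
\[d(g,h):=\min\{n\ge0: h\in gA^n\}\]
for the word quasi-metric on $\Gamma$, and use the same letter on $\Lambda$. A \emph{path} is a sequence with $g_{k+1}\in g_kA$.

\begin{defn}
For $\lambda\ge1$ we call $(\Gamma,A)$ \emph{$\lambda$-reversible} if there is $c\ge0$ with $d(1,g)\le\lambda\,d(g,1)+c$ for all $g\in\Gamma$. The infimum $\lambda(\Gamma,A)$ of these $\lambda$ is the \emph{asymmetry} of $(\Gamma,A)$.
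\end{defn}

This is a coarse version of Rademacher's reversibility of a Finsler metric \cite{Ra}. If $A^{-1}\subseteq A^q$, then $(\Gamma,A)$ is $q$-reversible. So the asymmetry is finite, and symmetric generating sets are $1$-reversible.

\begin{defn}
The \emph{arrival time} of a non-empty set $x\subseteq\Gamma$ is
\[\tau(x):=\min\{n\ge0:1\in\varphi^n(x)\}=\min_{g\in x}d(g,1).\]
For $s\in\N_0$ the \emph{delay} of $x$ is
\[\delta_x(s):=\sup\{\tau(x'):\varphi^m(x')=\varphi^{m+s}(x)\text{ for some }m\ge0\}.\]
\end{defn}

Thus $\delta_x(s)$ measures how late a set can arrive at the identity if in the long run it is $s$ steps ahead of $x$. The function $\tau$ is locally constant on $\PP(\Gamma)\setminus\{\emptyset\}$, and $x\to\emptyset$ if and only if $\tau(x)\to\infty$.

\begin{lem}\label{lem:monotone}
Let $\pi$ be a factor map from $\varphi$ onto $\psi$. Then $\pi(\Gamma)=\Lambda$ and $\pi^{-1}(\{\emptyset\})=\{\emptyset\}$. There is $C$ such that for all $x\neq\emptyset$ and all $s$,
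\[|\tau(\pi(x))-\tau(x)|\le C\quad\text{and}\quad\delta_x(s)\le\delta_{\pi(x)}(s)+C.\]
\end{lem}
\begin{proof}
Some non-empty $x$ has non-empty image, so $\pi(\Gamma)=\lim\psi^n(\pi(x))=\Lambda$. Therefore every non-empty set has non-empty image, and $\pi(\emptyset)=\emptyset$ by surjectivity.

The clopen sets $U=\{x:1\in x\}$ and $U'=\{x:1\in\pi(x)\}$ contain $\Gamma$ but not $\emptyset$. So there are finite sets $F,F'$ such that every member of $U\cup U'$ meets $F$ and every superset of $F'$ belongs to $U\cap U'$. Hence $\varphi^C(U\cup U')\subseteq U\cap U'$ for some $C$. Since $\tau(x)$ and $\tau(\pi(x))$ are the first entrance times of $x$ into $U$ and $U'$, the first inequality follows. It implies the second, because $\pi$ preserves the relation $\varphi^m(x')=\varphi^{m+s}(x)$.
\end{proof}

\begin{lem}\label{lem:lower}
If $(\Gamma,A)$ is $\lambda$-reversible and $x\neq\emptyset$, then $\delta_x(s)-s/\lambda$ is bounded below.
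\end{lem}
\begin{proof}
For large $s$ put $u=\lfloor(s-\tau(x)-c-1)/\lambda\rfloor$ and $G=\{g:d(g,1)\le u\}$. Then $GA\subseteq A^{s-\tau(x)}\subseteq\varphi^s(x)$. The set $x'=\varphi^s(x)\setminus G$ is non-empty and $\tau(x')>u$. Every path from $G$ to its complement meets $GA\setminus G\subseteq x'$, and $G\subseteq\varphi^m(x')$ for large $m$. For such $m$ we get $\varphi^m(x')=\varphi^{m+s}(x)$.
\end{proof}

\begin{lem}\label{lem:lsc}
For fixed $s$, the function $x\mapsto\delta_x(s)$ is lower semicontinuous.
\end{lem}
\begin{proof}
Suppose $\varphi^m(x')=\varphi^{m+s}(x)$ and $x'$ is disjoint from $G=\{g:d(g,1)\le u\}$. Choose a finite set $F\subseteq x'$ with $\varphi^m(\varphi^s(x)\cap G)\subseteq\varphi^m(F)$. For $z$ close to $x$ we have $\varphi^s(z)\cap G=\varphi^s(x)\cap G$ and $\varphi^m(F)\subseteq\varphi^{m+s}(z)$. Then $z'=(\varphi^s(z)\setminus G)\cup F$ is disjoint from $G$ and satisfies $\varphi^m(z')=\varphi^{m+s}(z)$. Hence $\delta_z(s)>u$.
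\end{proof}

\section{Fronts in finitely generated groups}\label{sec:fronts}

In the next definition one should think of $Z_n$ as a moving half-space, and of the $\gamma_i$ as the trajectories of the points in its outermost layer.

\begin{defn}
A \emph{front of speed $\lambda\ge1$} in $(\Gamma,A)$ consists of sets $Z_n\subseteq\Gamma$ for $n\in\Z$, paths $\gamma_i:\Z\to\Gamma$ for $i\in I$, a subset $J\subseteq I$ and an index $o\in J$ with $\gamma_o(0)=1$. We require that the elements $\gamma_i(n)$ are pairwise distinct and that the following hold.
\begin{itemize}
\item[(F1)] $g\in Z_n$ if and only if $gA\subseteq Z_{n+1}$.
\item[(F2)] $\gamma_i(n)\in Z_n$, and it is the only $g\in Z_n$ with $\gamma_i(n+1)\in gA$.
\item[(F3)] There is a non-zero homomorphism $\ell:\Gamma\to\Z$ with $\ell(\gamma_i(n))=nM$ for all $i$ and $n$, where $M=\max\ell(A)$.
\item[(F4)] There are $c\ge0$, points $p_m\notin Z_m$ and indices $j(n)\in J$ with
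\[d(\gamma_{j(n)}(n),p_m)\le\frac{n-m}{\lambda}+c\qquad\text{for all }n>m\ge0.\]
\end{itemize}
The front is \emph{wide} if $I\setminus J$ is infinite. We abbreviate $\gamma_o$ by $\gamma$.
\end{defn}

Condition (F4) says that signals travel backwards from the front at speed $\lambda$. A front of speed $\lambda$ also has every speed in $[1,\lambda]$. By (F1), $g\in Z_n$ if and only if $gA^t\subseteq Z_{n+t}$. By (F2) and $1\in A$, we have $\gamma_i(n+1)\notin Z_n$.

For $k\le n$ define the finite set
\[V_i(k,n):=\bigcup_{m=k}^{n-1}\gamma_i(m+1)A^{-1}A^{n-m}.\]

\begin{lem}\label{lem:transport}
Suppose $\varphi^{n-k}(x)\cap V_i(k,n)\subseteq Z_n$. Then $\gamma_i(n)\in\varphi^{n-k}(x)$ if and only if $\gamma_i(k)\in x$.
\end{lem}
\begin{proof}
One direction holds because $\gamma_i$ is a path. For the other, let $g_k,\dots,g_n=\gamma_i(n)$ be a path with $g_k\in x$. Suppose it differs from $\gamma_i$, and let $m$ be maximal with $g_m\ne\gamma_i(m)$. By (F2), $g_m\notin Z_m$, so $g_mA^{n-m}\not\subseteq Z_n$. But $g_mA^{n-m}\subseteq\varphi^{n-k}(x)\cap V_i(k,n)$, a contradiction.
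\end{proof}

\begin{lem}\label{lem:upper}
For a front of speed $\lambda$, the function $\delta_{Z_0}(s)-s/\lambda$ is bounded above.
\end{lem}
\begin{proof}
Suppose $\varphi^m(x')=\varphi^{m+s}(Z_0)$. This set lies in $Z_{m+s}$ and contains every $\gamma_i(m+s)$. By Lemma \ref{lem:transport}, $x'$ contains every $\gamma_i(s)$. So $\tau(x')=0$ if $s=0$, and otherwise $\tau(x')\le s/\lambda+c+d(p_0,1)$ by (F4).
\end{proof}

\begin{prop}\label{prop:obstruction}
If $\varphi_A$ factors onto $\varphi_B$ and $(\Lambda,B)$ has a front of speed $\mu$, then $\lambda(\Gamma,A)\ge\mu$.
\end{prop}
\begin{proof}
Let $x$ be a preimage of $Z_0$, and suppose $(\Gamma,A)$ is $\lambda$-reversible. Lemmas \ref{lem:lower}, \ref{lem:monotone} and \ref{lem:upper} give $s/\lambda-O(1)\le\delta_x(s)\le s/\mu+O(1)$. Thus $\lambda\ge\mu$.
\end{proof}

We now give two sources of wide fronts. If $A$ is symmetric, then (F4) holds automatically for $\lambda=1$, with $J=\{o\}$ and $p_m=\gamma(m+1)$.

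\begin{exam}\label{ex:halfspace}
Suppose a homomorphism $\ell:\Gamma\to\Z$ attains its maximum $M$ on $A$ at a single element $v$. Then
\[Z_n=\{g:\ell(g)\le nM\},\qquad\gamma_i(n)=iv^n\quad(i\in I=\ker\ell)\]
satisfy (F1)--(F3). If $A$ is symmetric and $\ker\ell$ is infinite, this is a wide front of speed $1$. Every group that is finitely generated and maps onto $\Z$ with infinite kernel has such a generating set: fix $v$ with $\ell(v)=1$, replace each generator $a$ by $av^{-\ell(a)}$, and add $v$ and all inverses.
\end{exam}

\begin{prop}\label{prop:orderable}
If $\Gamma$ is left-orderable and maps onto $\Z^2$, then $(\Gamma,A)$ has a wide front of speed $1$ for every symmetric generating set $A$.
\end{prop}
\begin{proof}
Let $f:\Gamma\to\Z^2$ be a surjective homomorphism. Choose a homomorphism $\bar\ell:\Z^2\to\Z$ that attains its maximum $M$ on $f(A)$ at a single point $v$. Put $\ell=\bar\ell\circ f$ and $A_0=A\cap f^{-1}(v)$.

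We first find a right-invariant total order and a path $\gamma$ with $\gamma(0)=1$ and
\begin{equation}\label{eq:max}
\gamma(n+1)=\max\bigl(\gamma(n)A_0\bigr)\qquad(n\in\Z).
\end{equation}
Left-orderable groups are right-orderable. Start with any right-invariant order, and put $g_0=1$ and $g_{k+1}=\max(g_kA_0)$. The order defined by $g\le_kh\iff g_kg\le g_kh$ is right-invariant. With respect to it, $n\mapsto g_k^{-1}g_{k+n}$ satisfies \eqref{eq:max} for $n\ge-k$. Now take a pointwise limit of orders and paths along a subsequence.

Choose $z\in\Gamma$ such that $f(z)$ generates $\ker\bar\ell$, and put $\gamma_i=z^i\gamma$ for $i\in\Z$. The points $\gamma_i(n)$ have distinct images under $f$, and (F3) holds. Every $g$ with $\ell(g)=nM$ is uniquely of the form $z^ih$ with $f(h)=nv$. Let $Z_n$ consist of those $g$ of this form for which $h\le\gamma(n)$, together with all $g$ with $\ell(g)<nM$.

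Conditions (F1) and (F2) only need checking for $g=z^ih$ with $f(h)=nv$ and for generators $a\in A_0$. If $h\le\gamma(n)$, then $ha\le\gamma(n)a\le\gamma(n+1)$, and equality forces $h=\gamma(n)$. If $h>\gamma(n)$, then $ha>\gamma(n+1)$ for $a=\gamma(n)^{-1}\gamma(n+1)$. This proves both conditions.
\end{proof}

\section{Histories and gates}\label{sec:gates}

In this section and the next we fix a wide front of speed $\lambda$ in $(\Gamma,A)$, and enumerate $I\setminus J$ as $i_1,i_2,\dots$. We assume that $(\Lambda,B)$ is $\lambda$-reversible with constant $c_B$. Choose $q$ with $B^{-1}\subseteq B^q$, put
\[K:=c_B+q+1,\]
and fix an integer $N\ge K+\lambda(c+d(p_0,1))$.

\subsection{Naming the orbits of the target}
Since $\psi$ is not surjective, an orbit need not have an infinite past. We therefore record the time at which it begins.

\begin{defn}
A \emph{history} consists of a \emph{birth time} $\beta\in\{0,-1,-2,\dots\}\cup\{-\infty\}$ and sets $y_n\subseteq\Lambda$, $n\in\Z$, such that
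\[y_n=\emptyset\ \text{ for }n<\beta,\qquad y_{n+1}=\psi(y_n)\ \text{ for }n\ge\beta,\qquad1\in y_0\setminus y_{-1}.\]
It is \emph{eternal} if $\beta=-\infty$.
\end{defn}

Every history satisfies
\begin{equation}\label{eq:history}
B^n\subseteq y_n\ \text{ for }n\ge0,\qquad\tau(y_n)=-n\ \text{ for }\beta\le n\le0.
\end{equation}
With the product topology, the histories form a compact metrizable space $\HH$, on which we fix a metric. Every non-empty $y\subseteq\Lambda$ equals $y_\beta$ for a history with $\beta=-\tau(y)$. As $\tau$ is unbounded, the closed set of eternal histories is non-empty by compactness.

Fix a continuous surjection $\theta:\{0,1\}^\N\to\HH$. For a word $u\in\{0,1\}^n$ let $[u]$ be its cylinder. Call $u$ \emph{dated}, with \emph{date} $\beta$, if all histories in $\theta([u])$ have the same birth time $\beta$ and $\beta>-n$. Extensions of a dated word are dated, with the same date. The empty word is not dated.

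We extend $\theta$ to finite words. If $u$ is dated, let $\theta(u)$ be any element of $\theta([u])$. Otherwise let $\theta(u)$ be an eternal history at minimal distance from $\theta([u])$.

\begin{lem}\label{lem:words}
Let $\omega\in\{0,1\}^\N$, and let $u_k$ be finite or infinite words such that each finite prefix of $\omega$ is a prefix of $u_k$ for all large $k$. Then $\theta(u_k)\to\theta(\omega)$.
\end{lem}
\begin{proof}
We may assume that the $u_k$ are finite. The sets $\theta([u_k])$ shrink to $\theta(\omega)$, which settles the dated words. If $\theta(\omega)$ has finite birth time, then $u_k$ is dated for all large $k$. If $\theta(\omega)$ is eternal and $u_k$ is not dated, then $\theta(u_k)$ is at least as close to $\theta([u_k])$ as $\theta(\omega)$ is.
\end{proof}

\subsection{Reading names off the front}
Let $w\in A$ minimize $\ell$, so that $\ell(w)<0<M$. For an integer $\beta\le0$ consider the path
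\[\eta_\beta(n):=\gamma(\beta-1)w^{n-\beta+1},\qquad n\ge\beta-1.\]
Since $\ell(\eta_\beta(n))<\beta M+(n-\beta)\ell(w)$, we have
\begin{equation}\label{eq:eta}
\eta_\beta(n)\notin\gamma_i(\beta)A^{n-\beta}\qquad(i\in I,\ n\ge\beta).
\end{equation}
The absence of $\eta_\beta(n)$ will certify that a front did not exist before time $\beta$.

For $n\ge0$ put $J_n=\{o,j(1),\dots,j(n)\}$ and $I_n=J_n\cup\{i_1,\dots,i_n\}$. Choose finite sets $W_n\subseteq\Gamma$ with
\[W_nA\subseteq W_{n+1},\qquad p_n,\gamma(n+1)\in W_n,\qquad V_i(-n,n)\subseteq W_n\quad(i\in I_n).\]
For $x\subseteq\Gamma$, let $u_n(x)\in\{0,1\}^n$ be the word whose $k$-th letter is $1$ exactly when $\gamma_{i_k}(n)\in x$.

\begin{defn}
For $n\ge0$ let $E_n$ be the clopen set of all $x\subseteq\Gamma$ such that
\begin{itemize}
\item[(E1)] $x\cap W_n\subseteq Z_n$,
\item[(E2)] $\gamma_j(n)\in x$ for all $j\in J_n$,
\item[(E3)] if $u_n(x)$ is dated with date $\beta$, then $\eta_\beta(n)\notin x$.
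\end{itemize}
\end{defn}

Every $x\in E_n$ contains $\gamma(n)$, and contains neither $p_n$ nor $\gamma(n+1)$.

\begin{lem}\label{lem:backward}
Suppose $\varphi^t(x)\in E_n$, and put $u=u_n(\varphi^t(x))$.
\begin{enumerate}[(a)]
\item If $t\le n$, then $x\in E_{n-t}$ and $u_{n-t}(x)$ is a prefix of $u$.
\item The birth time of $\theta(u)$ is at most $n-t$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By induction it suffices to treat $t=1$. If $g\in x\cap W_{n-1}$, then $gA\subseteq\varphi(x)\cap W_n\subseteq Z_n$, so $g\in Z_{n-1}$. This is (E1). For $i\in I_{n-1}$, Lemma \ref{lem:transport} shows that $\gamma_i(n-1)\in x$ if and only if $\gamma_i(n)\in\varphi(x)$. This gives (E2) and the claim about prefixes. If $u_{n-1}(x)$ has date $\beta$, then so does $u$. Hence $\eta_\beta(n)\notin\varphi(x)$, and therefore $\eta_\beta(n-1)\notin x$.

(b) If $u$ is not dated, then $\theta(u)$ is eternal. Suppose that $u$ has date $\beta$ and that $n-t<\beta$. Replacing $x$ by an iterate, we may assume $n-t=\beta-1$. Since $\beta-1\ge-n$, Lemma \ref{lem:transport} gives $\gamma(\beta-1)\in x$. Then $\eta_\beta(n)\in\varphi^t(x)$, contradicting (E3).
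\end{proof}

\begin{defn}
The \emph{gates} are the clopen sets
\[D_n:=\{x\in E_n:\gamma(0),\dots,\gamma(n)\in x\}\quad(n\ge N),\qquad D_{-N}:=\{x:\tau(x)=N\}.\]
A \emph{passage} of $x$ is a pair $(t,n)$ with $t\ge0$ such that $D_n$ is a gate and $\varphi^t(x)\in D_n$. Its \emph{offset} is $n-t$. We denote the set of offsets of passages of $x$ by $\Sigma(x)$.
\end{defn}

The offset is the position, at time $0$, of the front that is observed at the gate. The gate $D_{-N}$ is only needed for continuity at $\emptyset$. The following lemma is where the speed of the front enters.

\begin{lem}\label{lem:separation}
Let $x\neq\emptyset$. All offsets of $x$ are at least $-\tau(x)$. If $(t,n)$ and $(t',n')$ are passages of $x$ with offsets $\sigma<\sigma'$, then
\[t<t'\qquad\text{and}\qquad\sigma'\ge\lambda t+K.\]
\end{lem}
\begin{proof}
Put $\rho(z)=-\tau(z)$ if $1\notin z$, and $\rho(z)=\sup\{k:\gamma(0),\dots,\gamma(k)\in z\}$ otherwise. Then $\rho(\varphi(z))\ge\rho(z)+1$, and $\rho=n$ on each gate $D_n$. So the offset of a passage at time $t$ is $\rho(\varphi^t(x))-t$, and this expression is non-decreasing in $t$. This proves the first claim and $t<t'$.

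It follows that $n'>n$, so $n'\ge N$. By Lemma \ref{lem:backward}(a),
\begin{equation}\label{eq:back}
\varphi^s(x)\in E_{\sigma'+s}\qquad\text{for }\max(0,-\sigma')\le s\le t'.
\end{equation}

Suppose first that $n\ge N$. If $\sigma'\le n$, then $s=n+1-\sigma'$ satisfies $0\le s\le t$. Now \eqref{eq:back} gives $\gamma(n+1)\in\varphi^s(x)\subseteq\varphi^t(x)$, which is impossible as $\varphi^t(x)\in E_n$. So $\sigma'>n$. Then $x\in E_{\sigma'}$, and in particular $\gamma_{j(\sigma')}(\sigma')\in x$. Since $p_n\notin\varphi^t(x)$, condition (F4) yields $t<(\sigma'-n)/\lambda+c$. Thus
\[\sigma'>\lambda t+N-\lambda c\ge\lambda t+K.\]

Now suppose $n=-N$, so that $\tau(x)=t+N=-\sigma$. If $\sigma'\le0$, then \eqref{eq:back} gives $1\in\varphi^{-\sigma'}(x)$, contradicting $-\sigma'<\tau(x)$. So $\sigma'>0$ and $x\in E_{\sigma'}$. By (F4),
\[t+N=\tau(x)\le\sigma'/\lambda+c+d(p_0,1),\]
and the claim follows from the choice of $N$.
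\end{proof}

To each $\sigma\in\Sigma(x)$ we attach three objects.
\begin{itemize}
\item The \emph{end} $e_\sigma(x)\in\N_0\cup\{\infty\}$ is the supremum of the times of the passages with offset $\sigma$.
\item The \emph{successor} $\sigma^+(x)$ is the next larger element of $\Sigma(x)$, or $\infty$ if there is none.
\item The \emph{label} $Y^\sigma(x)$ is the history $\theta(u)$, where $u$ is the following word. If there is a last passage $(t,n)$ with offset $\sigma$, then $u=u_n(\varphi^t(x))$ for $n\ge N$, and $u$ is empty for $n=-N$. If $e_\sigma(x)=\infty$, then by Lemma \ref{lem:backward}(a) the words read at the passages with offset $\sigma$ are prefixes of one infinite word, which we take as $u$.
\end{itemize}
By Lemmas \ref{lem:backward}(b) and \ref{lem:words}, the birth time of $Y^\sigma(x)$ is at most $\sigma$. By Lemma \ref{lem:separation},
\begin{equation}\label{eq:gap}
\sigma^+(x)\ge\lambda e_\sigma(x)+K.
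\end{equation}

\begin{lem}\label{lem:continuity}
For each $\sigma\in\Z$ the set $\{x:\sigma\in\Sigma(x)\}$ is clopen in $\PP(\Gamma)\setminus\{\emptyset\}$, and $e_\sigma$, $\sigma^+$ and $Y^\sigma$ are continuous on it.
\end{lem}
\begin{proof}
We work on a clopen set where $\tau$ is constant, and put $t_0=\tau+|\sigma|+N$. Let $T(x)$ be the set of times of passages with offset $\sigma$. For each $t$ the condition $t\in T(x)$ is clopen.

We claim that $t\in T(x)$ and $t_0\le s\le t$ imply $s\in T(x)$. Lemma \ref{lem:backward}(a) gives $\varphi^{k-\sigma}(x)\in E_k$ for $\max(\sigma,0)\le k\le\sigma+s$. So $\varphi^s(x)$ lies in $E_{\sigma+s}$ and contains $\gamma(k)$ for all these $k$. For $0\le k\le|\sigma|$ we have $\gamma(k)\in A^k\subseteq\varphi^{\tau+k}(x)\subseteq\varphi^s(x)$. As $\sigma+s\ge N$, the claim follows.

Consequently $\sigma\in\Sigma(x)$ if and only if $T(x)$ meets $[0,t_0]$, which is a clopen condition. Since this holds for every $\sigma$, the successor is continuous.

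For finite $e$, the condition $e_\sigma(x)=e$ depends only on $T(x)\cap[0,\max(t_0,e+1)]$. It is therefore clopen, and the label is locally constant where it holds. Finally let $e_\sigma(x)=\infty$ and $x_k\to x$. Each $t\ge t_0$ lies in $T(x_k)$ for all large $k$, and the word read at time $t$ is eventually the same for $x_k$ as for $x$. Thus $e_\sigma(x_k)\to\infty$, and $Y^\sigma(x_k)\to Y^\sigma(x)$ by Lemmas \ref{lem:backward}(a) and \ref{lem:words}.
\end{proof}

\section{Construction of factor maps}\label{sec:construction}

Once the last passage with a given offset is over, its label can no longer be read. By then all traces of that label must have disappeared from the image. We erase them with a wall that closes in on the identity of $\Lambda$.

\begin{defn}
Put $O_k=\{h\in\Lambda:d(h,1)\ge k\}$ and $O_\infty=\emptyset$. For $e\in\N_0\cup\{\infty\}$ and $r\in\N_0$ define the \emph{walls}
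\[\Omega(e,r):=\psi^r(O_{e+r}),\qquad\Omega(e,\infty):=\bigcap_{r\in\N_0}\Omega(e,r).\]
\end{defn}

\begin{lem}\label{lem:walls}
The map $\Omega$ is continuous on $(\N_0\cup\{\infty\})^2$, and
\begin{enumerate}[(a)]
\item $O_{e+r}\subseteq\Omega(e,r)\subseteq O_e$,
\item $\psi(\Omega(e,r))=\Omega(e-1,r+1)$ for $e\ge1$,
\item $\Omega(0,r)=\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\psi(O_{k+1})\subseteq O_k$, the sets $\Omega(e,r)$ decrease in $r$. This gives (a). Together with $O_e\to\emptyset$ it also gives continuity. By continuity it suffices to prove (b) and (c) for finite $r$, and then (b) is the definition.

For (c), the case $r=0$ is trivial. Let $r\ge1$ and $h\in\Lambda$. Exactly $|B^r|$ elements $g$ satisfy $d(g,h)\le r$, while $|\Lambda\setminus O_r|=|B^{r-1}|$. As $\Lambda$ is infinite, $|B^{r-1}|<|B^r|$. So one of these elements lies in $O_r$.
\end{proof}

\begin{thm}\label{thm:main}
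If $(\Gamma,A)$ has a wide front of speed $\lambda$ and $(\Lambda,B)$ is $\lambda$-reversible, then $\varphi_A$ factors onto $\varphi_B$.
\end{thm}
\begin{proof}
Let $x\ne\emptyset$ and $\sigma\in\Sigma(x)$. Put $r_\sigma=\infty$ if $\sigma^+=\infty$, and otherwise
\[r_\sigma:=\left\lfloor\frac{\sigma^+-\lambda e_\sigma-K}{1+\lambda}\right\rfloor.\]
By \eqref{eq:gap} we have $r_\sigma\ge0$ and
\begin{equation}\label{eq:room}
\lambda(e_\sigma+r_\sigma)+K\le\sigma^+.
\end{equation}
Let $(y^\sigma_n)_{n\in\Z}$ be the sets of the history $Y^\sigma(x)$, and define the \emph{layer}
\[L_\sigma(x):=y^\sigma_\sigma\cup\Omega(e_\sigma,r_\sigma).\]
For $\sigma\notin\Sigma(x)$ put $L_\sigma(x)=\Lambda$. By \eqref{eq:history}, $B^\sigma\subseteq L_\sigma(x)$ whenever $\sigma\ge0$. We show that
\[\pi(x):=\bigcap_{\sigma\in\Z}L_\sigma(x),\qquad\pi(\emptyset):=\emptyset\]
defines a factor map.

\emph{Continuity.} On a set where $\tau$ is constant, $\pi(x)\cap B^R$ depends only on the finitely many layers with $-\tau\le\sigma\le R$. Each of them is continuous by Lemmas \ref{lem:continuity} and \ref{lem:walls}. So $\pi$ is continuous away from $\emptyset$.

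If $\tau(x)\ge N$, then $(\tau(x)-N,-N)$ is a passage with offset $\sigma=-\tau(x)$. Hence $e_\sigma\ge\tau(x)-N$, and $y^\sigma_\sigma\subseteq O_{\tau(x)}$ by \eqref{eq:history}. Therefore $\pi(x)\subseteq O_{\tau(x)-N}$, which proves continuity at $\emptyset$.

\emph{Equivariance.} We first show that
\begin{equation}\label{eq:layers}
L_{\sigma+1}(\varphi(x))=\psi(L_\sigma(x))\qquad\text{for all }\sigma\in\Z.
\end{equation}
The passages of $\varphi(x)$ are the pairs $(t-1,n)$, where $(t,n)$ is a passage of $x$ with $t\ge1$. If $\sigma\notin\Sigma(x)$ or $e_\sigma(x)=0$, then $\sigma+1\notin\Sigma(\varphi(x))$. In these cases both sides of \eqref{eq:layers} equal $\Lambda$, by Lemma \ref{lem:walls}(c).

Let $e_\sigma(x)\ge1$. By Lemma \ref{lem:separation}, all passages with larger offset occur at positive times. So in passing from $(x,\sigma)$ to $(\varphi(x),\sigma+1)$, the end decreases by one, the successor increases by one and the label is unchanged. Hence $r_\sigma$ increases by one. The label is born no later than $\sigma$, so $\psi(y^\sigma_\sigma)=y^\sigma_{\sigma+1}$. Now \eqref{eq:layers} follows from Lemma \ref{lem:walls}(b), because $\psi$ preserves unions.

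It remains to see that $\psi$ commutes with the intersection of the layers. We claim that for each $g\in\Lambda$, the set $gB^{-1}$ is contained in all layers except at most one. Suppose that some $h\in gB^{-1}$ is not in $L_\sigma(x)$, and let $\sigma'\in\Sigma(x)$ with $\sigma'>\sigma$. By Lemma \ref{lem:walls}(a), $d(h,1)<e_\sigma+r_\sigma$. Every $h'\in gB^{-1}$ lies in $hB^{q+1}$. So reversibility and \eqref{eq:room} give
\[d(1,h')\le\lambda(e_\sigma+r_\sigma)+c_B+q+1\le\sigma^+\le\sigma'.\]
Thus $gB^{-1}\subseteq B^{\sigma'}\subseteq L_{\sigma'}(x)$, which proves the claim.

It follows that $gB^{-1}$ meets $\pi(x)$ if and only if it meets every layer. In other words, $\psi(\pi(x))=\bigcap_\sigma\psi(L_\sigma(x))$. By \eqref{eq:layers} this equals $\pi(\varphi(x))$.

\emph{Surjectivity.} Let $y\ne\emptyset$. Choose $\omega\in\{0,1\}^\N$ such that $\theta(\omega)$ has birth time $\beta=-\tau(y)$ and $y_\beta=y$. Put
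\[x:=\{\gamma_j(\beta):j\in J\}\cup\{\gamma_{i_k}(\beta):\omega_k=1\}.\]
Let $n\ge N$. The set $\varphi^{n-\beta}(x)$ lies in $Z_n$, and it contains $\gamma(0),\dots,\gamma(n)$ and all $\gamma_j(n)$ with $j\in J$. By Lemma \ref{lem:transport} its word $u_n$ is a prefix of $\omega$. If this prefix is dated, then its date is $\beta$, and (E3) holds by \eqref{eq:eta}. So $\varphi^{n-\beta}(x)\in D_n$ for all $n\ge N$. Hence $e_\beta(x)=\infty$ and $Y^\beta(x)=\theta(\omega)$.

By \eqref{eq:gap} there is no offset larger than $\beta$. There is no smaller one either, since $\gamma(\beta)\in x$ gives $-\tau(x)\ge\beta$. Therefore $\pi(x)=L_\beta(x)=y$.
\end{proof}

\begin{cor}\label{cor:weak}
Let $\mathcal G$ be the family of all $(\Gamma,A)$ with $A=A^{-1}$ that satisfy one of the following conditions.
\begin{enumerate}[(a)]
\item $\Gamma$ is left-orderable and maps onto $\Z^2$.
\item Some homomorphism $\Gamma\to\Z$ with infinite kernel attains its maximum on $A$ at a single element.
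\end{enumerate}
If $(\Gamma,A)\in\mathcal G$, then $\varphi_A$ factors onto $\varphi_B$ for every $(\Lambda,B)$ with $B=B^{-1}$. In particular, the systems of any two members of $\mathcal G$ are factors of each other.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} for $\lambda=1$ with Proposition \ref{prop:orderable} and Example \ref{ex:halfspace}.
\end{proof}

Condition (a) covers all symmetric generating sets of non-abelian free groups, orientable surface groups of positive genus and non-cyclic torsion-free nilpotent groups. Condition (b) covers, for example, the lamplighter group with its usual generators. By \cite[Sections 4 and 5]{EM}, the systems in $\mathcal G$ fall into infinitely many conjugacy classes.

\section{Factor maps for $\varphi_A$, $A\subseteq\Z^d$}\label{sec:Zd}

From now on we use additive notation, and $nA$ denotes the $n$-fold Minkowski sum. Generating sets are still finite, positively generating and contain $0$. Let $P=\conv(A)$, and let $\|g\|=\min\{t\ge0:g\in tP\}$ be its gauge, which need not be symmetric. By \cite[Proposition 8.1]{EM} there is a constant $c_A$ with
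\begin{equation}\label{eq:gauge}
\|g\|\le d(0,g)\le\|g\|+c_A\qquad(g\in\Z^d).
\end{equation}
So $(\Z^d,A)$ is $\lambda$-reversible if and only if $\|g\|\le\lambda\|-g\|$ for all $g$, that is, if and only if $-P\subseteq\lambda P$. Hence $\lambda(\Z^d,A)$ is the number $\lambda(A)$ of the introduction, and $(\Z^d,A)$ is $\lambda(A)$-reversible. See \cite{Gr} for background on this measure of asymmetry.

Recall that $A$ is sharp if $-\lambda(A)v\in P$ for some vertex $v$ of $P$.

\begin{exam}
If $\lambda(A)=1$, then $P=-P$ and $A$ is sharp. The box $\{-q,\dots,1\}^d$ is sharp and has asymmetry $q$. For $d\ge2$ the simplex $\{0,e_1,\dots,e_d,-e_1-\dots-e_d\}$ has asymmetry $d$ and is not sharp.
\end{exam}

\begin{lem}\label{lem:Zdfront}
$(\Z^d,A)$ has a front of speed $\lambda$ whenever $1\le\lambda<\lambda(A)$, and also for $\lambda=\lambda(A)$ if $A$ is sharp. For $d\ge2$ these fronts can be chosen wide.
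\end{lem}
\begin{proof}
We first find $\ell:\Z^d\to\Z$ that attains its maximum $M$ on $A$ at a single point $v$, and such that $\mu:=-\min\ell(A)/M\ge\lambda$. If $\lambda<\lambda(A)$, then $-P\not\subseteq\lambda P$. So some linear functional satisfies $\max\ell(-P)>\lambda\max\ell(P)$. This is an open condition, so we may take $\ell$ rational and injective on $A$. If $-\lambda v\in P$ for a vertex $v$, take any rational functional that exposes $v$. In both cases clear denominators.

Use the sets and paths of Example \ref{ex:halfspace}, with $I=\ker\ell$ and $J=\{2i:i\in I\}$. Then $I\setminus J$ is infinite for $d\ge2$. To verify (F4), choose $w\in A$ with $\ell(w)=-\mu M$, and put
\[p_n:=-(\lfloor n/\mu\rfloor+1)\,w.\]
Then $0<\ell(p_n-nv)\le\mu M$. So $p_n\notin Z_n$, and the points $p_n-nv$ lie in finitely many cosets of $J$. Hence there are $j(n)\in J$ such that $d(j(n)+nv,p_n)$ is bounded. Finally, $d(p_n,p_m)\le(n-m)/\mu+1$ for $n>m$.
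\end{proof}

\begin{thm}\label{thm:universal}
Let $d\ge2$, let $A\subseteq\Z^d$ be a generating set, and let $(\Lambda,B)$ be any finitely generated group. If $B=B^{-1}$, or if $\lambda(\Lambda,B)<\lambda(A)$, then $\varphi_A$ factors onto $\varphi_B$.
\end{thm}
\begin{proof}
Either $\lambda(A)>1$, or $\lambda(A)=1$ and $A$ is sharp. So there is always a wide front of speed $1$, and Theorem \ref{thm:main} applies to symmetric $B$. In the second case apply it with any $\lambda$ strictly between $\lambda(\Lambda,B)$ and $\lambda(A)$.
\end{proof}

Conversely, Proposition \ref{prop:obstruction} and Lemma \ref{lem:Zdfront} give the following.

\begin{cor}\label{cor:obstruction}
Let $(\Gamma,A)$ be any finitely generated group and $B\subseteq\Z^d$ a generating set. If $\varphi_A$ factors onto $\varphi_B$, then $\lambda(\Gamma,A)\ge\lambda(B)$.
\end{cor}

Thus every Minkowski product system is a factor of $\varphi_{\{-q,\dots,1\}^2}$ for large $q$, but no such system factors onto all the others.

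When the asymmetries agree, we need the second-order behavior of the delay.

\begin{lem}\label{lem:nonsharp}
If $A\subseteq\Z^d$ is not sharp, then $\delta_x(s)-s/\lambda(A)\to\infty$ for every $x\ne\emptyset$.
\end{lem}
\begin{proof}
Write $\lambda=\lambda(A)$ and fix $R>0$. Put
\[G_s:=\{g\in\Z^d:\|-g\|\le s/\lambda+R\},\qquad x_s:=(x+sA)\setminus G_s.\]
Every $g\in x_s$ has $d(g,0)>s/\lambda+R$. So it suffices to show that for each large $s$ there is $m$ with $x_s+mA=x+(s+m)A$.

For a vertex $v$ of $P$, let $H_v$ be the monoid generated by $A-v$. It is the increasing union of the sets $k(A-v)$. Every $g\in G_s$ has $\|g\|\le s+\lambda R$. By \eqref{eq:gauge} there is an integer $R'$, independent of $s$, with $G_s\subseteq(s+R')A$. Therefore
\begin{equation}\label{eq:module}
g-sv\in Q_v:=(x+H_v)\cap(R'v+H_v)\qquad\text{for }g\in(x+sA)\cap G_s.
\end{equation}
We have $Q_v+H_v=Q_v$. So the preimage of $Q_v$ under the surjection
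\[\N_0^A\to R'v+H_v,\qquad(k_a)_{a\in A}\mapsto R'v+\sum_a k_a(a-v),\]
is upward closed. By Dickson's lemma it has finitely many minimal elements. Hence $Q_v=F_v+H_v$ for a finite set $F_v\subseteq Q_v$.

Since $F_v$ is a finite subset of $x+H_v$, we have $F_v+sv\subseteq x+sA$ for large $s$. Since $A$ is not sharp, $\|-v\|>1/\lambda$, so $F_v+sv$ is disjoint from $G_s$ for large $s$. Fix $s$ so large that $F_v+sv\subseteq x_s$ for all vertices $v$. By \eqref{eq:module} and the finiteness of $G_s$, there is $k$ such that
\begin{equation}\label{eq:absorb}
g+kv\in F_v+sv+kA\subseteq x_s+kA
\end{equation}
for all vertices $v$ and all $g\in(x+sA)\cap G_s$.

Each $a\in A$ is a rational convex combination of vertices. So there is $L$ such that, for every $a\in A$, the sum of $L$ copies of $a$ is a sum of $L$ vertices. Any sum of $m$ elements of $A$ can thus be rewritten so that each non-vertex occurs fewer than $L$ times. For large $m$ some vertex then occurs at least $k$ times, which means that $mA=\bigcup_v(kv+(m-k)A)$. By \eqref{eq:absorb}, $g+mA\subseteq x_s+mA$ for every $g\in(x+sA)\cap G_s$, as required.
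\end{proof}

\begin{thm}\label{thm:threshold}
Let $A_1\subseteq\Z^{d_1}$ and $A_2\subseteq\Z^{d_2}$ be generating sets, with $d_1\ge2$ and $d_2\ge1$.
\begin{enumerate}[(a)]
\item If $\lambda(A_1)>\lambda(A_2)$, then $\varphi_{A_1}$ factors onto $\varphi_{A_2}$.
\item If $\lambda(A_1)<\lambda(A_2)$, then it does not.
\item If $\lambda(A_1)=\lambda(A_2)$ and $A_1$ is sharp, then $\varphi_{A_1}$ factors onto $\varphi_{A_2}$.
\item If $\lambda(A_1)=\lambda(A_2)$, $A_2$ is sharp and $A_1$ is not, then it does not.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (a) and (b) follow from Theorem \ref{thm:universal} and Corollary \ref{cor:obstruction}. Part (c) follows from Lemma \ref{lem:Zdfront} and Theorem \ref{thm:main}.

In (d), the target has a front of speed $\lambda(A_1)$. Let $x$ be a preimage of its set $Z_0$ under a factor map. Then $\delta_x(s)-s/\lambda(A_1)$ is bounded above, by Lemmas \ref{lem:monotone} and \ref{lem:upper}. This contradicts Lemma \ref{lem:nonsharp}.
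\end{proof}

In the case not covered by this theorem, the answer does not depend only on the shapes of the two polytopes. Indeed, $\varphi_A$ always factors onto itself, but it need not factor onto $\varphi_{A+A}=\varphi_A^2$.

\begin{thm}\label{thm:square}
Let $d\ge2$ and let $A\subseteq\Z^d$ be a generating set. Then $\varphi_A$ factors onto $\varphi_A^2$ if and only if $A$ is sharp.
\end{thm}
\begin{proof}
If $A$ is sharp, apply Theorem \ref{thm:threshold}(c). Suppose that $A$ is not sharp, so that $\lambda(A)>1$, and that a factor map exists. We write $\tau$ and $\delta$ for the quantities defined by $A$. With respect to $A+A$, a set $y$ has arrival time $\lceil\tau(y)/2\rceil$ and delay at most $\delta_y(2s)/2+1$. By Lemma \ref{lem:monotone} there is $C$ such that every preimage $x$ of a non-empty set $y$ satisfies
\[\tau(x)\le\tfrac12\tau(y)+C,\qquad\delta_x(s)\le\tfrac12\delta_y(2s)+C.\]
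Let $1\le\mu<\lambda(A)$, and let $y$ be the set $Z_0$ of a front of speed $\mu$. Taking preimages $k$ times gives a set $x$ with
\[\tau(x)\le2C,\qquad\delta_x(s)\le2^{-k}\delta_y(2^ks)+2C.\]
By Lemma \ref{lem:upper}, a large $k$ yields a set $x_\mu$ with $\tau(x_\mu)\le2C$ and $\delta_{x_\mu}(s)\le s/\mu+2C+1$ for all $s$.

Let $x$ be an accumulation point of the $x_\mu$ as $\mu\to\lambda(A)$. It is non-empty, because $\tau(x_\mu)\le2C$. By Lemma \ref{lem:lsc}, $\delta_x(s)\le s/\lambda(A)+2C+1$ for all $s$. This contradicts Lemma \ref{lem:nonsharp}.
\end{proof}

\section{Factor maps for $\varphi_A$, $A\subseteq\Z$}\label{sec:Z}

The assumption $d_1\ge2$ cannot be dropped. To see this we use the eventual image $\Evt(\varphi):=\bigcap_n\varphi^n(\PP(\Gamma))$. A factor map sends the eventual image onto the eventual image \cite[Lemma 12.2]{EM}. The next statement is due to Epperlein and Meyerovitch, who give the proof for the standard boxes \cite[Proposition 12.3]{EM}. We include their counting argument for general generating sets.

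\begin{prop}\label{prop:countable}
If $A\subseteq\Z$ and $B\subseteq\Z^d$ with $d\ge2$, then $\varphi_A$ does not factor onto $\varphi_B$.
\end{prop}
\begin{proof}
By \eqref{eq:gauge} there is $L$ such that $nA$ contains all integers of $\conv(nA)$ at distance at least $L$ from both endpoints. Let $g\in x\in\Evt(\varphi_A)$. For every $n$, the point $g$ lies in a translate of $nA$ contained in $x$. Hence $x$ contains all integers $\le g-L$ or all integers $\ge g+L$. It follows that the indicator function of $x$ is eventually constant in both directions. So $\Evt(\varphi_A)$ is countable.

Now let $\ell:\Z^d\to\Z$ attain its maximum on $B$ only at $v$. For every $S\subseteq\ker\ell$, the set $y=\{g:\ell(g)<0\}\cup S$ satisfies $y+B=y+v$, and so lies in $\Evt(\varphi_B)$. There are uncountably many such sets.
\end{proof}

For $A=\{-1,0,1\}$, \cite[Question 12.7]{EM} asks whether $\varphi_{3A}$ factors onto $\varphi_{2A}$ or conversely. The first factor map exists and the second does not. The map below generalizes that of \cite[Proposition 12.6]{EM}.

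\begin{prop}
Let $A=\{-a,\dots,b\}$ with $a,b\ge1$, and let $m,n\in\N$. Then $\varphi_{mA}$ factors onto $\varphi_{nA}$ if and only if $m\ge n$.
\end{prop}
\begin{proof}
Let $m\ge n$ and put $f(k)=\lfloor kn/m\rfloor$. This map $\Z\to\Z$ is monotone, surjective and finite-to-one, and $f(k+m)=f(k)+n$. Therefore $f(k+mA)=f(k)+nA$ for all $k$, and $x\mapsto f(x)$ is a factor map.

Conversely, for intervals we can take $L=0$ in the proof of Proposition \ref{prop:countable}. So $\Evt(\varphi_{mA})$ consists of $\emptyset$, some cofinite sets and all half-lines. A cofinite set reaches $\Z$ in finite time, and so does its image under a factor map. Hence every half-line is the image of a half-line. The half-lines form $m(a+b)$ orbits under $\varphi_{mA}$ and $n(a+b)$ orbits under $\varphi_{nA}$. The image of one orbit meets at most one orbit, so $m\ge n$.
\end{proof}

We end with the two parts of the factoring problem that are still open.

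\begin{quest}
Let $A_1$ and $A_2$ be non-sharp generating sets with $\lambda(A_1)=\lambda(A_2)$. Do the delay functions decide whether $\varphi_{A_1}$ factors onto $\varphi_{A_2}$?
\end{quest}

\begin{quest}
For which generating sets $A_1,A_2\subseteq\Z$ does $\varphi_{A_1}$ factor onto $\varphi_{A_2}$?
\end{quest}

\end{document}
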